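\documentclass{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bH}{\boldsymbol{H}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\bcurl}{\operatorname{\bf curl}}
\newcommand{\Imag}{\operatorname{Im}}
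\newcommand{\Real}{\operatorname{Re}}
\newcommand{\rin}{\mathrm{in}}
\newcommand{\rout}{\mathrm{out}}

\begin{document}
\title{Maxwell's equations at a curved interface of a metamaterial: limiting amplitude principle and energy growth at the plasmonic frequency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the transverse electric Maxwell's equations for a bounded Drude inclusion, excited at the frequency where its permittivity and permeability are both opposite to those of the vacuum. On a plane interface this excitation is known to produce a resonance. We treat every smooth closed interface. The limiting amplitude principle holds for all smooth sources if and only if the curvature has no zero of infinite order, hence for every analytic interface. The stored energy then stays bounded if the curvature does not vanish. It grows like $t^{(m+2)/(m+3)}$ for a convex inclusion whose curvature vanishes to maximal order $m$, and like $t$ for a non-convex inclusion. A zero of infinite order restores a growth $t^{2-o(1)}$ along a sequence of times.
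\end{abstract}

\section{Introduction}
A metamaterial whose permittivity and permeability are negative in some range of frequencies refracts light negatively \cite{Ves}, and its boundary carries surface waves called plasmons. A frequency at which the relative permittivity and permeability both equal $-1$ plays a special role. It is the working frequency of the perfect lens \cite{Pen}. It is also a frequency at which the time-harmonic transmission problem is not elliptic, however smooth the interface \cite{CS,Ola,Ngu}. The very existence of a time-harmonic regime is then in doubt.

Cassier, Hazard and Joly \cite{CHJ1} proposed to settle this point in the time domain. One switches on a periodic source and asks whether the field becomes periodic, which is the \emph{limiting amplitude principle} \cite{Eid}. They raised the question for smooth interfaces and answered it for a plane interface between the vacuum and a Drude material \cite{CHJ1,CHJ2}; see also \cite{GM,CJ}. In that case the critical frequency is an eigenvalue of infinite multiplicity and the energy grows like $t^2$. Their analysis rests on translation invariance.

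The results that we know for curved interfaces at this frequency concern the time-harmonic problem. In dimension at least three, strict convexity restores solvability with a loss of one derivative \cite{Ola,Ngu}. A flat piece of boundary makes the field blow up as the absorption vanishes \cite{KLO}. In the plane, Vinoles \cite{Vin} showed by separation of variables that a disk loses three derivatives, and pointed to the role of the curvature. Plasmons on general smooth curves are studied in \cite{CM}, away from the critical contrast.

We answer the question of \cite{CHJ1}, in the same two-dimensional model, for every smooth closed interface. The answer depends only on the zeros of the curvature $\kappa$. If they have finite order, the limiting amplitude principle holds, even though the energy near the inclusion is unbounded for most sources as soon as $\kappa$ vanishes somewhere. We find the exact growth exponent and identify the limit field, which is singular at the zeros of $\kappa$. If one zero has infinite order, the principle fails for generic smooth sources.

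The method is to reduce the problem to the interface, where it is governed by the operator $\kappa-\lambda|D|^3$, with $\lambda$ the detuning. For $\lambda=0$ we impose a radiation condition at the inflection points. It is selected by an energy flux, as was done at corners in \cite{BCC}. Linear energy growth with a singular limit profile also occurs for internal waves \cite{CdV,DZ}. The operator met here has negative order and may have multiple characteristics. Moreover, the energy that enters an inflection point comes back out of the next one, so the spectral density oscillates near the critical frequency. We compute these oscillations with uniform approximations in the manner of Langer \cite{Olv}, and show that they do not prevent convergence.

Section \ref{s.model} presents the model and the main theorem. Section \ref{s.reduced} studies the reduced operator on the interface and constructs approximate solutions near the critical frequency. In \S\ref{s.evol} we deduce the spectral density and the large time behavior.

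\section{Model and method}\label{s.model}
\subsection{A two-dimensional transmission problem}
The Drude material fills the interior $\cO$ of a $C^\infty$ Jordan curve $\Gamma\subset\R^2$, and the exterior is vacuum. We parametrize $\Gamma$ by arclength, $s\mapsto\bc(s)$, denote by $\nu$ the outward normal, and define the curvature by $\bc''=-\kappa\nu$. We take $\eps_0=\mu_0=1$ and consider the critical case of \cite{CHJ1}, where the electric and magnetic Drude parameters have the same value $\Omega>0$. The relative permittivity and permeability at frequency $z$ are then both equal to
\[
n_z=1\ \text{ outside }\cO,\qquad n_z=n(z):=1-\Omega^2/z^2\ \text{ in }\cO .
\]
The \emph{plasmonic frequency} is $k:=\Omega/\sqrt2$, for which $n(k)=-1$.

Fix an open disk $B_0\supset\overline{\cO}$ and an open disk $B\supset\overline{B_0}$. Let $\cD$ be the Fr\'echet space of smooth functions supported in $\overline{B_0}$. For $f\in\cD$ we solve, with zero initial data,
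\begin{equation}\label{e.TE}
\begin{cases}
\partial_tE-\curl\bH+J=f\,e^{-ikt},\qquad \partial_t\bH+\bcurl E+\bK=0&\text{in }\R^2,\\
\partial_tJ=\Omega^2E,\qquad \partial_t\bK=\Omega^2\bH&\text{in }\cO.
\end{cases}
\end{equation}
Here $\bcurl E=(\partial_2E,-\partial_1E)$, $\curl\bH=\partial_1H_2-\partial_2H_1$, and $J,\bK$ are extended by zero.

Let $\cH$ be the space of square integrable $U=(E,\bH,J,\bK)$, with $\|U\|^2=\|E\|^2+\|\bH\|^2+\Omega^{-2}(\|J\|^2+\|\bK\|^2)$. Then \eqref{e.TE} reads $U'+i\A U=Ge^{-ikt}$ with $G=(f,0,0,0)$. As in \cite[\S2.2]{CHJ1}, $\A$ is self-adjoint on the domain $\{E\in H^1(\R^2),\ \curl\bH\in L^2(\R^2)\}$. We set
\[
W(t):=e^{ikt}U(t)=\int_0^te^{-it'(\A-k)}G\,dt',
\]
and we denote by $\cE(t)$ the squared norm of the restriction of $U(t)$ to $B$. This is the \emph{stored energy}.

For $z\ne0,\pm\Omega$, the equation $(\A-z)U=G$ is equivalent to
\begin{gather}
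\bH=-\frac{i\bcurl E}{zn_z},\qquad J=\frac{i\Omega^2}{z}E,\qquad \bK=\frac{i\Omega^2}{z}\bH,\label{e.vect}\\
-\operatorname{div}(n_z^{-1}\nabla E)-z^2n_zE=zf.\label{e.helm}
\end{gather}

\subsection{Main result}
If all the zeros of $\kappa$ have finite order, they are finite in number. We then denote by $m_*$ the largest order, with $m_*=0$ if there is no zero. The inclusion is non-convex exactly when some zero has odd order. We call such a zero an \emph{inflection point}.

\begin{theorem}\label{t.main}
{\rm (A)} Suppose that $\kappa$ has no zero of infinite order. Then for every $f\in\cD$,
\[
\lim_{t\to+\infty}e^{ikt}E(t)=-iE_0\quad\text{in }\cD'(\R^2)\text{ and in }L^2_{\rm loc}(\R^2\setminus\Gamma).
\]
The field $E_0$ is the outgoing solution of \eqref{e.helm} at $z=k$ defined in {\rm\S\ref{s.limit}}. It is smooth up to $\Gamma$ on each side, except possibly at the zeros of $\kappa$. Moreover $\cE(t)\le C(1+t)^\gamma$, where
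\[
\gamma=\begin{cases}
0&\text{if $\kappa$ does not vanish},\\[2pt]
\dfrac{m_*+2}{m_*+3}&\text{if $\cO$ is convex and $\kappa$ vanishes somewhere},\\[6pt]
1&\text{if $\cO$ is not convex}.
\end{cases}
\]
If $\gamma>0$ and $f$ lies outside a closed hyperplane of $\cD$, then $\cE(t)\ge ct^\gamma$ for large $t$, with $c>0$.

{\rm (B)} Suppose that $\kappa$ has a zero of infinite order. Then for all $f$ in a residual subset of $\cD$,
\[
\limsup_{t\to+\infty}t^{-\gamma}\cE(t)=\infty\quad\text{for every }\gamma<2,
\]
and $\int E(t)\bar f$ is unbounded. In particular the limiting amplitude principle fails.
\end{theorem}

For instance, $\gamma=0$ for an ellipse and $\gamma=2q/(2q+1)$ for the curve $x_1^{2q}+x_2^{2q}=1$ with $q\ge2$. A slab with smoothly rounded ends belongs to case (B). The sources in $\cD$ are allowed to meet $\Gamma$, and the proof of (B) uses this.

\subsection{Method of analysis: the spectral density of a source}
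Put $R(z)=(\A-z)^{-1}$ and $F(z)=(R(z)G,G)$. On $\Gamma$, let $D=-i\partial_s$, and let $\Lambda$ be the operator equal to $|D|$ on functions of mean zero and to the identity on constants. We write $\|\cdot\|_q$ for the norm of $H^q(\Gamma)$, and $\Psi^q$ for the pseudodifferential operators of order $q$.

\begin{proposition}\label{p.ac}
The spectral measure of $G$ is absolutely continuous, and its density is analytic outside $\{0,\pm k,\pm\Omega\}$.
\end{proposition}
\begin{proof}
Reduce \eqref{e.helm} to an equation for $E|_\Gamma$ by means of the interior and exterior Dirichlet-to-Neumann maps. These maps continue meromorphically across $\R\setminus\{0\}$, with polar parts of finite rank. They differ from $\Lambda$ and $-\Lambda$ by compact operators $H^{1/2}\to H^{-1/2}$. The operator to be inverted is thus $(1+n(z)^{-1})\Lambda$ plus a compact operator. It is injective for $\Imag z>0$, since $\A$ has no non-real eigenvalue. By the meromorphic Fredholm theorem \cite[App.~C]{DZb}, $F$ continues meromorphically across $\R\setminus\{0,\pm k,\pm\Omega\}$. The singular part of the measure is therefore carried by a countable set.

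It remains to exclude atoms, and it is enough to show that $E=0$ for any eigenvector, with real eigenvalue $z$. If $z=0$, the equations give $E=0$ in $\cO$ and $\nabla E=0$ outside. If $z\ne0$, Rellich's lemma gives $E=0$ outside $\cO$. In $\cO$, either $n(z)=0$ and $E$ is constant, or $E$ solves a Helmholtz equation with zero Cauchy data. In all cases $E=0$.
\end{proof}

Let $\rho(y)$ be the density at the point $k+y$. Then
\begin{equation}\label{e.I}
I(t):=(W(t),G)=\int_\R\frac{1-e^{-iyt}}{iy}\,\rho(y)\,dy .
\end{equation}
If $k$ were replaced by a frequency outside $\{0,\pm k,\pm\Omega\}$, Proposition \ref{p.ac} would give the convergence of $I(t)$ at once. Our task is to describe $\rho$ near $y=0$.

\section{Analysis of the reduced operator}\label{s.reduced}
\subsection{Reduction to the interface}
Let $\Phi_k(\bx)=\frac i4H_0^{(1)}(k|\bx|)$, and let $\cS\varphi=\Phi_k*(\varphi\,\delta_\Gamma)$ be the single layer potential. Its two traces on $\Gamma$ coincide. Its exterior and interior normal derivatives are $(\cK-\frac12)\varphi$ and $(\cK+\frac12)\varphi$, where $\cK$ has kernel $\partial_{\nu(\bx)}\Phi_k(\bx-\bx')$. By duality these relations hold for every distribution $\varphi$.

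The function $E^{\rm inc}=\Phi_k*(kn_kf)$ is $C^1$, and smooth up to $\Gamma$ on each side. Define
\[
\sE(f,v)=E^{\rm inc}+\cS\Lambda^2v,\qquad P=\frac4{k^2}\Lambda\cK\Lambda^2,\qquad g_f=-\frac4{k^2}\Lambda\,\partial_\nu E^{\rm inc}.
\]
The field $\sE(f,v)$ solves \eqref{e.helm} at $z=k$ off $\Gamma$ and has no jump across $\Gamma$. The sum of its two normal derivatives is $\frac{k^2}2\Lambda^{-1}(Pv-g_f)$. The transmission conditions thus reduce to $Pv=g_f$. For a field $E$ outgoing at frequency $z$, we define the far field $E^\infty\in L^2(\mathbb S^1)$ by $E\sim e^{iz|\bx|}|\bx|^{-1/2}E^\infty$.

\begin{lemma}\label{l.P}
One has $P=\kappa+P_1$ with $P_1\in\Psi^{-2}$. If $\kappa=O(|s-s_0|^m)$ and $\chi_0$ is a cutoff supported in an arc around $s_0$, then
\begin{equation}\label{e.P1}
P_1\chi_0=\sum_{l=0}^mP_{1,l}\,(s-s_0)^{m-l}\chi_0,\qquad P_{1,l}\in\Psi^{-2-l}.
\end{equation}
The complex conjugate $\overline P$ differs from $P$ by a smoothing operator. Finally $\cM:=2\Lambda^{-1}\cS\Lambda^2$, seen as an operator on $\Gamma$, belongs to $\mathrm{Id}+\Psi^{-2}$.
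\end{lemma}
\begin{proof}
We have $\Phi_k=-\frac1{2\pi}J_0(k|\bx|)\log|\bx|$ plus an entire function of $|\bx|^2$. Near the diagonal, $\log|\bc(s)-\bc(s')|-\log|s-s'|$ is smooth. The kernel $-\frac1\pi\log|s-s'|$ is that of $\Lambda^{-1}$ modulo smooth kernels. A smooth multiple of $(s-s')^q\log|s-s'|$ is the kernel of an element of $\Psi^{-1-q}$. This proves the claim on $\cM$.

Let $\ell(s,s')=(\bc(s)-\bc(s'))\cdot\nu(s)$. Then $\partial_{s'}^2\ell=\kappa(s')\,\nu(s')\cdot\nu(s)$. By Taylor's formula, $\ell/(s-s')^2$ is smooth and vanishes to order $m$ at $(s_0,s_0)$. Modulo a smooth kernel, $\cK$ has the real kernel
\[
\frac{k^2}{4\pi}\,\ell(s,s')\big(1+(s-s')^2\vartheta_0(s,s')\big)\log|s-s'|
\]
with $\vartheta_0$ smooth. When we apply $\partial_{s'}^2$, the derivatives that fall on the logarithm give smooth terms. So $\cK\partial_s^2$ has, modulo a smooth kernel, the kernel
\[
\frac{k^2}{4\pi}\big(\kappa(s')+(s-s')^2\vartheta(s,s')\big)\log|s-s'|,
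\]
where $\vartheta$ is smooth and vanishes to order $m$ at $(s_0,s_0)$. The first term contributes $\kappa$ to $P$. For the second, write $\vartheta=\sum_{l=0}^m(s-s')^l(s'-s_0)^{m-l}\vartheta_l'$ with smooth $\vartheta'_l$. This gives \eqref{e.P1}, the smoothing terms being included in $P_{1,m}$.
\end{proof}

For frequencies near $k$, we set
\[
\lambda(z)=2(k^2-z^2)/k^4,\qquad Q_\lambda=P-\lambda\Lambda^3 .
\]

\begin{lemma}\label{l.lift}
For $z$ near $k$ with $\Imag z\ge0$ and $v\in H^{3/2}(\Gamma)$, there is a field $U(z;f,v)$, linear in $(f,v)$, such that $(\A-z)U=G+r$ with
\begin{equation}\label{e.res}
r=\mathcal L_0(z)\big(Q_{\lambda(z)}v-g_f\big)+(z-k)\big(\mathcal L_1(z)v+\mathcal L_2(z)f\big).
\end{equation}
The operators $\mathcal L_0,\mathcal L_1,\mathcal L_2$ are holomorphic in $z$ and continuous from $H^{-3/2}$, $H^{-1/2}$, $\cD$ to $\cH$, with values supported in $\overline\cO$. For fixed $f$:
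\begin{itemize}
\item[\rm(a)] $U$ belongs to the domain of $\A$ if $\Imag z>0$, and does so locally if $z$ is real. Its norm on $B$ is $O(1+\|v\|_{3/2})$. For $z=k$, its first component is $\sE(f,v)$.
\item[\rm(b)] For real $z$ the field is outgoing, and $\eta\|U(z+i\eta;f,v)\|^2$ tends to the squared norm of its far field as $\eta\searrow0$.
\item[\rm(c)] Let $v$ stay bounded in some $H^{-N}$. Then this far field is $\sE(f,v)^\infty+O(|z-k|)$, and $(U,G)=(\sE(f,v),f)+O\big(|z-k|(1+\|v\|_{-1/2})\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $k'=z$ outside $\cO$ and $k'=-zn(z)$ inside. Both values equal $k$ at $z=k$. On each side put $E=\Phi_{k'}*(zn_zf+\varphi\,\delta_\Gamma)$ with $\varphi=\Lambda^2v$, and define $\bH,J,\bK$ by \eqref{e.vect}. The equations then hold off $\Gamma$.

If the potentials are frozen at $z=k$, the jump of $E$ is zero and the jump of $n_z^{-1}\partial_\nu E$ is
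\[
(1-n^{-1})(\partial_\nu E^{\rm inc}+\cK\varphi)-\tfrac12(1+n^{-1})\varphi=\tfrac{k^2}4(1-n^{-1})\Lambda^{-1}(Q_{\lambda(z)}v-g_f),
\]
where $n=n(z)$. The derivatives of $\cS$ and $\cK$ with respect to the wave number are in $\Psi^{-3}$. So the true jumps differ from the frozen ones by $z-k$ times a holomorphic family of continuous maps of $(v,f)\in H^{-1/2}\times\cD$ into $H^{1/2}$.

Cancel the two jumps by adding to $E$ and $\bH$, in $\cO$, continuous liftings from $H^{1/2}(\Gamma)$ to $H^1(\cO)$ and from $H^{-1/2}(\Gamma)$ to $H(\curl;\cO)$. This gives \eqref{e.res} and (a). Property (b) follows because $|E|^2+|\bH|^2\sim2|E^\infty|^2e^{-2\eta|\bx|}/|\bx|$ at infinity. For (c), the far field of a layer potential and its scalar product with $f$ are pairings of $\varphi$ with smooth functions. The lifting added to $E$ is $O(|z-k|(1+\|v\|_{-1/2}))$.
\end{proof}

\subsection{Singular modes}
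From here to \S\ref{s.growth} we assume that the zeros $s_j$ of $\kappa$ have finite orders $m_j$. We often omit the index $j$, and write $p=\lfloor m/2\rfloor$.

Choose an open arc $\Gamma_j\ni s_j$ containing no other zero, and a real $\chi_j\in C_c^\infty(\Gamma_j)$ equal to $1$ near $s_j$. If $\cO$ is not convex, we take for $\Gamma_j$ the arc between the neighbors of $s_j$, and require $\sum_j\chi_j=1$. On $\Gamma_j$ we define a smooth coordinate $x=x(s)$ by
\[
\int_0^{x(s)}|u|^{m/3}du=\int_{s_j}^s|\kappa|^{1/3},\qquad\text{so that}\qquad\kappa=\eps\,x^m(x')^3,\quad \eps=\eps_j=\pm1 .
\]
For a distribution $w$ on $\R$, let $Tw=\chi_j\,(w\circ x)/x'$ and $T'w=\chi_j\,(x')^2\,w\circ x$. A direct computation gives
\begin{equation}\label{e.T}
\kappa Tw=T'(\eps x^mw),\qquad D^3Tw=T'D^3w+[D^3,\chi_j]\frac{w\circ x}{x'}+\chi_j\mathcal B(w\circ x),
\end{equation}
where $\mathcal B$ is a differential operator of order one.

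We write $\hat w=\cF w=\int e^{-ix\xi}w\,dx$. By \eqref{e.P1},
\begin{equation}\label{e.N}
\|PTw\|_{-3/2}\lesssim\cN_{3/2}(\hat w),\qquad\|P_1Tw\|_{-3/2}\lesssim\cN_{7/2}(\hat w),
\end{equation}
where $\cN_q(\psi)=\sum_{l=0}^m\|\langle\xi\rangle^{-q-l}\partial_\xi^{m-l}\psi\|_{L^2}$. Let $S^q_+$ be the class of smooth $\psi$ supported in $[1,\infty)$ such that $\psi^{(l)}=O(\xi^{q-l})$ for all $l$.

\begin{lemma}\label{l.modes}
For $0\le l<m$ there is $\psi_l\in S^l_+$, equal to $\xi^l/l!$ modulo $S_+^{l-3/2}$ for large $\xi$, such that $P$ maps $e_{j,l}^+:=T\cF^{-1}\psi_l$ and $e_{j,l}^-:=\overline{e_{j,l}^+}$ to smooth functions.
\end{lemma}
\begin{proof}
Pseudodifferential operators act on conormal distributions by adding their order to that of the symbol \cite[\S18.2]{Hor}. By \eqref{e.P1} and \eqref{e.T}, for $\psi\in S^q_+$ we thus have
\[
PT\cF^{-1}\psi=T'\cF^{-1}\big(\eps(i\partial_\xi)^m\psi+\psi'\big)\pmod{C^\infty},\qquad\psi'\in S_+^{q-m-2}.
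\]
For non-integer $q$, the operator $\partial_\xi^m$ maps $S_+^q$ onto $S_+^{q-m}$ modulo rapidly decreasing symbols. Start from $\xi^l/l!$, cut off near $\xi=1$. Remove the errors successively by corrections of orders $l-\frac32,l-\frac72,\dots$, and take an asymptotic sum. The claim for $e^-_{j,l}$ follows since $P-\overline P$ is smoothing.
\end{proof}

These \emph{modes} are smooth away from $s_j$ and linearly independent modulo $L^2$. A mode is called \emph{subcritical}, \emph{marginal} or \emph{supercritical} according as $l$ is less than, equal to or greater than $(m-1)/2$. Marginal modes exist only at inflection points. There we set
\[
(e_j^{\rout},e_j^{\rin})=(e^+_{j,p},e^-_{j,p})\ \text{ if }\eps_j=1,\qquad(e_j^{\rout},e_j^{\rin})=(e^-_{j,p},e^+_{j,p})\ \text{ if }\eps_j=-1 .
\]

Fix a real $\theta\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For $0<a\le1$ put
\[
\sigma=\sigma_j=a^{1/(m_j+3)},\qquad\theta_\sigma(\xi)=\theta(\sigma\xi).
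\]
For $\psi\in S_+^q$ with $-2<q<m+1$, estimate \eqref{e.N} gives
\begin{equation}\label{e.trunc}
\|PT\cF^{-1}((1-\theta_\sigma)\psi)\|_{-3/2}+a\|T\cF^{-1}(\theta_\sigma\psi)\|_{3/2}\lesssim\sigma^{m+1-q}=a^{1/2}\sigma^{(m-1)/2-q}.
\end{equation}
The same bound holds after applying $a\partial_a$ to $\theta_\sigma$. The second term only uses the bound $|\psi|\lesssim\langle\xi\rangle^q$. If $v$ is the sum of an $H^2$ function and a combination of modes, we denote by $v^a$ the function obtained by replacing each $\psi_l$ by $\theta_\sigma\psi_l$.

\subsection{The time-harmonic problem at the plasmonic frequency}\label{s.limit}
Let $\cV$ be the sum of $H^2(\Gamma)$ and the span of the subcritical and marginal modes. For $v\in\cV$, let $c^{\rout}(v)$ and $c^{\rin}(v)$ be the vectors of its coefficients on the $e_j^{\rout}$ and the $e_j^{\rin}$. These vectors are absent if $\cO$ is convex.

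We shall use the form
\[
[h_1,h_2]=i^m\sum_{l=0}^{m-1}(-1)^lh_1^{(m-1-l)}\,\overline{h_2^{(l)}},
\]
which satisfies $\partial_\xi[h_1,h_2]=\big((i\partial_\xi)^mh_1\big)\overline{h_2}-h_1\overline{(i\partial_\xi)^mh_2}$. If $h$ has a zero of order at least $p$ at the origin, then
\begin{equation}\label{e.form}
[h,h](0)=i|h^{(p)}(0)|^2\ \text{ for odd }m,\qquad[h,h](0)=0\ \text{ for even }m.
\end{equation}

\begin{lemma}\label{l.flux}
If $v\in\cV$ and $Pv=g_f$, then $E=\sE(f,v)$ satisfies
\begin{equation}\label{e.flux}
\Imag(E,f)=\|E^\infty\|^2+\frac k{16\pi}\big(|c^{\rout}(v)|^2-|c^{\rin}(v)|^2\big).
\end{equation}
\end{lemma}
\begin{proof}
Green's formula on both sides of $\Gamma$, applied to $E_a=\sE(f,v^a)$, gives
\[
\Imag(E_a,f)=\|E_a^\infty\|^2-\frac k4\Imag\big(P(v^a-v),\ \cM v^a+2\Lambda^{-1}E^{\rm inc}\big)_{L^2(\Gamma)}.
\]
Let $a\to0$. By \eqref{e.trunc}, the two factors of the last product are $O(a^{1/2})$ in $H^{-3/2}$ and $O(a^{-1/2})$ in $H^{3/2}$. One of these bounds improves by a power of $a$ in each contribution that involves a fixed $H^2$ function, a subcritical mode, a lower order part of $\psi_p$, $P_1$ or $\cM-\mathrm{Id}$.

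So only marginal modes and the operator $\kappa$ remain. Truncation changes a mode by $O(a^\infty)$ in $C^\infty$ away from its zero, so distinct zeros do not interact in the limit. At a given zero, we use the coordinate $x$ and Plancherel's formula. The modes $e^+$ and $e^-$ do not interact. A unit multiple of $e^+$ contributes
\[
\frac{\eps}{2\pi}\int_0^\infty\big((i\partial_\xi)^mh\big)\,\bar h\,d\xi,\qquad h=\theta\,\xi^p/p!.
\]
By \eqref{e.form}, the imaginary part of this number is $-\eps/4\pi$. The mode $e^-$ contributes the conjugate number.
\end{proof}

\begin{proposition}\label{p.limit}
\begin{itemize}
\item[\rm(i)] If $v$ is a distribution with $Pv=0$ and $\sE(0,v)^\infty=0$, then $v=0$.
\item[\rm(ii)] For $g\in C^\infty(\Gamma)$, the equation $Pv=g$ has a unique solution in $\cV$ with prescribed $c^{\rin}$. It is a combination of modes plus a smooth function.
\item[\rm(iii)] For $g=0$ one has $c^{\rout}=\mathbb S\,c^{\rin}$, where the matrix $\mathbb S$ satisfies $\|\mathbb S\|<1$.
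\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $\varphi=\Lambda^2v$. By Rellich's lemma, $\cS\varphi=0$ outside $\cO$, so $(\cK-\frac12)\varphi=0$. As $\cK\varphi=0$, we get $\varphi=0$.

(ii) Fix $N\ge m_*+2$, and let $X=\{v\in L^2:\kappa v\in H^N\}$, with norm $\|\kappa v\|_N$. By Hardy's inequality, multiplication by $\kappa$ is an isomorphism from $X$ onto the functions of $H^N$ that vanish to order $m_j$ at each $s_j$. The same inequality shows that $(s-s_j)^{m-l}\chi_jv\in H^{N-l}$ for $v\in X$ and $0\le l\le m$. By \eqref{e.P1}, $P_1$ maps $X$ into $H^{N+2}$. Hence $P:X\to H^N$ is Fredholm of index $-\sum m_j$.

Add to $X$ the subcritical modes and the $e_j^{\rout}$. There are exactly $m_j$ of these at $s_j$, so the index becomes zero. An element of the kernel lies in $\cV$ and has $c^{\rin}=0$. By \eqref{e.flux} its far field vanishes, and by (i) it is zero. The same argument gives uniqueness in $\cV$. This proves (ii) for $c^{\rin}=0$, the smoothness following because $N$ is arbitrary. The general case follows since $Pe_j^{\rin}$ is smooth.

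(iii) By \eqref{e.flux} and (i), $|c^{\rout}|<|c^{\rin}|$ whenever $c^{\rin}\ne0$.
\end{proof}

Let $v_0\in\cV$ be the solution of $Pv_0=g_f$ with $c^{\rin}(v_0)=0$. We define
\[
E_0=\sE(f,v_0),\qquad F_0=(E_0,f),\qquad c_0=c^{\rout}(v_0).
\]
Since $v_0$ is smooth away from the $s_j$, the field $E_0$ has the regularity stated in Theorem \ref{t.main}. Its trace on $\Gamma$ is at most as singular as $(s-s_j\pm i0)^{-1-\lceil m_j/2\rceil}$.

\subsection{Quasimodes near the plasmonic frequency}
In this subsection $\lambda$ is real, small and nonzero. We put $a=|\lambda|$ and $\delta=1/(2m_*+6)$, so that $\sigma_j^{1/2}\le a^\delta$. The two signs of $\lambda$ are treated separately.

\begin{definition}\label{d.qm}
A family in a Hilbert space is \emph{negligible} if it is a finite sum of terms $c(\lambda)r_0(\lambda)$, where $c$ is a bounded continuous scalar function and
\[
\|r_0\|+\|\lambda\partial_\lambda r_0\|\lesssim a^{1/2+\delta}.
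\]
A family $v(\lambda)$ is a \emph{quasimode attached to} a family of distributions $\tilde v(\lambda)$ if:
\begin{itemize}
\item $Q_\lambda v-P\tilde v$ is negligible in $H^{-3/2}$, and $\lambda v$ is negligible in $H^{-1/2}$;
\item $\|v\|_{3/2}=O(a^{-C})$ and $\|v-\tilde v\|_{-N}=O(a^\delta)$ for some $C$ and $N$.
\end{itemize}
\end{definition}

Both notions are stable under linear combinations with bounded continuous coefficients. By \eqref{e.trunc}, if $v\in\cV$ has no marginal part, then $v^a$ is a quasimode attached to $v$. For a marginal mode, truncation leaves an error of size $a^{1/2}$, which is too large. We must follow the wave beyond the frequency $1/\sigma$.

\subsubsection{A model equation}
\begin{lemma}\label{l.ode}
Let $\tau=\pm1$, with $\tau=1$ if $m$ is even, and let $\varpi$ range over the real roots of $\varpi^m=\tau$. The equation $(i\partial_\xi)^mh=\tau\xi^3h$ has a solution on $[0,\infty)$ with the following properties.
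\begin{itemize}
\item[\rm(a)] $h^{(l)}(0)=0$ for $l<p$, and $|h^{(p)}(0)|=1$ if $m$ is odd.
\item[\rm(b)] $h=h^0+h^{\rm osc}$, where $h^0$ and its derivatives decrease rapidly, and
\[
h^{\rm osc}=\sum_\varpi A_\varpi(\xi)\exp\Big(-i\varpi\frac{m}{m+3}\xi^{1+3/m}\Big),\qquad A_\varpi\in S_+^{-3(m-1)/(2m)} .
\]
\item[\rm(c)] The function $V=\cF^{-1}(h\mathbf 1_{\xi>0})$ is smooth, and for $|X|\ge1$,
\[
V(X)=V^0(X)+\sum_\varpi\mathbf 1_{\varpi X>0}\big(\beta_\varpi|X|^{-m/3}+B_\varpi(X)\big)\exp\Big(i\int_0^X|u|^{m/3}du\Big).
\]
Here $V^0$ and $B_\varpi$ are symbols of orders $-p-1$ and $-1-2m/3$, and $|\beta_\varpi|=(6\pi)^{-1/2}$.
\end{itemize}
\end{lemma}
\begin{proof}
The characteristic roots at infinity are distinct. By the classical theory of irregular singular points \cite[\S12]{Was}, there is a basis of solutions indexed by the complex roots of $\omega^m=\tau$. They have termwise differentiable expansions
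\[
\xi^{-3(m-1)/(2m)}\exp\Big(-i\omega\frac m{m+3}\xi^{1+3/m}\Big)\Big(1+\sum_{q\ge1}a_{\omega,q}\,\xi^{-q(1+3/m)}\Big).
\]
Exactly $p+1$ roots satisfy $\Imag\omega\le0$. So some nonzero combination $h$ of the corresponding solutions has $h^{(l)}(0)=0$ for $l<p$. It has the form (b). Let $\alpha_\varpi$ be the leading coefficient of $A_\varpi$.

The function $[h,h]$ is constant, and its limit at infinity is $im\sum_\varpi\varpi^{m-1}|\alpha_\varpi|^2$. (For even $m$, the leading cross terms contain the factor $\sum_{l<m}(-1)^l=0$.) By \eqref{e.form}, we get $|h^{(p)}(0)|^2=m|\alpha_\varpi|^2$ for odd $m$, and $|\alpha_1|=|\alpha_{-1}|$ for even $m$.

Suppose that the $\alpha_\varpi$ vanish. Then $h$ decreases rapidly and has a zero of order at least $m/2$ at the origin. For $u>0$, the form $[h(u\,\cdot),h]$ then vanishes at $0$ and at infinity. Hence
\[
(u^{m+3}-1)\int_0^\infty\xi^3h(u\xi)\overline{h(\xi)}\,d\xi=0 .
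\]
Dividing by $u^{m+3}-1$ and letting $u\to1$ gives $h=0$, a contradiction. We can therefore normalize $h$ by $m|\alpha_\varpi|^2=1$, which gives (a).

For (c), the term $h^0$ produces $V^0$. To the term $\varpi$ of $h^{\rm osc}$ we apply the stationary phase method, with large parameter $|X|^{1+m/3}$. There is a critical point only if $\varpi X>0$, and it is $\xi=|X|^{m/3}$. The critical value is the stated phase, and the second derivative has modulus $\frac3m\xi^{3/m-1}$. This yields $|\beta_\varpi|^2=m|\alpha_\varpi|^2/6\pi$.
\end{proof}

\subsubsection{Plasmons between two inflection points}
Each inflection point $s_j$ is an endpoint of exactly one maximal arc on which $\lambda\kappa\ge0$. Let $s_{j'}$ be the other endpoint, and let $L_j>0$ be the integral of $|\kappa|^{1/3}$ over this arc. Below, $\lambda^{-1/3}$ denotes the real cube root.

\begin{lemma}\label{l.loop}
For each inflection point there is a quasimode $Y_j(\lambda)$ attached to
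\[
\tilde e_j(\lambda)=e_j^{\rout}+u_j\,e^{iL_j\lambda^{-1/3}}e_{j'}^{\rin}+e_j^{\rm sup}(\lambda).
\]
Here $u_j$ is a constant of modulus one, and $e_j^{\rm sup}$ is a combination of supercritical modes with continuous coefficients of size $O(a^\delta)$.
\end{lemma}
\begin{proof}
\emph{Step 1: a local solution.} Consider any zero of $\kappa$ on the closed arc, and omit its index, except on the cutoff $\chi$. Apply Lemma \ref{l.ode} with $\tau=\eps\operatorname{sgn}\lambda$. This equals $1$ at a zero of even order, because $\lambda\kappa\ge0$ near it. Put
\[
w(x)=\sigma^{-(m+1)/2}V(x/\sigma),\qquad\hat w(\xi)=\sigma^{-(m-1)/2}h(\sigma\xi)\mathbf 1_{\xi>0}.
\]
The Taylor coefficients of $\hat w$ at $0^+$ are $c_l=h^{(l)}(0)\sigma^{l-(m-1)/2}$. With sums over $p\le l<m$, define
\[
\hat w_1=\hat w-\sum c_l\frac{\xi_+^l}{l!},\qquad\psi=\sum c_l\Big(\psi_l-\frac{\xi_+^l}{l!}\Big),\qquad Z=T\big(w+\cF^{-1}(\theta_\sigma\psi)\big).
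\]
Then
\begin{equation}\label{e.Z}
Z-\sum c_le_l^+=Tw_1-T\cF^{-1}\big((1-\theta_\sigma)\psi\big).
\end{equation}
The differential equation shows that $h$ differs from its Taylor polynomial of degree $m-1$ by $O(\xi^{m+3})$. This bound holds on the whole half-line, so \eqref{e.Z} is $O(a^\delta)$ in some $H^{-N}$. It also shows that differentiating $\hat w_1$ creates no Dirac mass at $0$, whence $\eps x^mw_1=\lambda D^3w$. By \eqref{e.T},
\begin{align}
Q_\lambda Z-\sum c_lPe_l^+={}&-\lambda[D^3,\chi]\frac{w\circ x}{x'}+P_1Tw_1-\lambda\chi\mathcal B(w\circ x)-\lambda(\Lambda^3-D^3)Tw\notag\\
&-PT\cF^{-1}((1-\theta_\sigma)\psi)-\lambda\Lambda^3T\cF^{-1}(\theta_\sigma\psi).\label{e.QZ}
\end{align}

\emph{Step 2: all terms on the right but the first are negligible.} Each bound below holds also after applying $a\partial_a$.

The last two terms are $O(a^{1/2}\sigma^{3/2})$, by \eqref{e.trunc} with $q=l-\frac32$. The operator $(\Lambda^3-D^3)T$ is smoothing on distributions with positive spectrum. Since $|\hat w|+|a\partial_a\hat w|\lesssim\langle\xi\rangle^{p+4}$, the fourth term is $O(a)$.

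By \eqref{e.N}, the second and third terms are controlled by $\cN_{7/2}(\hat w_1)$ and $a\|w\|_{H^{-1/2}}$. In these norms we may discard any part of $w$ that is $O(a^\infty)$ in $C^\infty$ near $x(\operatorname{supp}\chi)$. We split $h=h^0+h^{\rm osc}$ and assign the Taylor polynomial to $h^0$.

For the part due to $h^0$, use $\langle\xi\rangle^{-7/2-l}\le\xi^{-3-l}$ and $\|w\|_{H^{-1/2}}\le\|w\|_{L^2}$, and rescale by $u=\sigma\xi$. The integrals in $u$ converge at $0$ and at infinity, and both norms are $O(\sigma^{m/2+3})=O(a^{1/2}\sigma^{3/2})$.

For the part due to $h^{\rm osc}$, the Fourier integral is stationary at $\xi=(|x|^m/a)^{1/3}$. Insert a smooth cutoff to the region $\xi\le Ca^{-1/3}$, with $C$ large. By non-stationary phase, this changes $w$ by $O(a^\infty)$ in $C^\infty$ near $x(\operatorname{supp}\chi)$. What remains is supported in $1\le u\le C\sigma^{-m/3}$ and is $O(\sigma^{-(m-1)/2}u^{-3(m-1)/(2m)})$. Each $\partial_\xi$ costs a factor $\sigma u^{3/m}$, and $a\partial_a$ costs a factor $u^{1+3/m}$. Both norms are therefore bounded by a constant times
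\[
a^{1/2}\sigma^2\Big(\int_1^{C\sigma^{-m/3}}u^{-2+9/m}du\Big)^{1/2}\lesssim a^{1/2}\big(\sigma^2+a^{1/6}\big)|\log a|\lesssim a^{1/2+\delta}.
\]
These estimates also show that $\lambda Z$ is negligible in $H^{-1/2}$, and that $\|Z\|_{3/2}=O(a^{-C})$.

\emph{Step 3: matching.} The first term of \eqref{e.QZ} is supported away from the zeros of $\kappa$. There we use Lemma \ref{l.ode}(c). The part $V^0$ contributes $O(1)$ in $C^\infty$ to $w$, hence $O(a)$ to \eqref{e.QZ}. An oscillating part is present exactly on the sides where $\lambda\kappa>0$. For the zero $s_i$, its contribution to $(w\circ x)/x'$ is
\begin{equation}\label{e.wkb}
\Big(\beta_{i,\pm}\,a^{-1/6}|\kappa|^{-1/3}+a^{1/6}B(s,a)\Big)\exp\Big(ia^{-1/3}\int_{s_i}^s|\kappa|^{1/3}\Big),
\end{equation}
where $\pm$ is the sign of $s-s_i$, and $B$ and $a\partial_aB$ are bounded in $C^\infty$. The commutator has order two. So $B$ contributes $O(a)$ to \eqref{e.QZ} in $H^{-3/2}$, and $O(a^{2/3})$ after applying $a\partial_a$. This is negligible.

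Number the zeros of the arc by increasing $s$, and form $\sum_id_iZ_i$ with
\[
d_{i+1}=d_i\,\frac{\beta_{i,+}}{\beta_{i+1,-}}\exp\Big(ia^{-1/3}\int_{s_i}^{s_{i+1}}|\kappa|^{1/3}\Big),\qquad|d_i|=1 .
\]
Between $s_i$ and $s_{i+1}$, the leading terms of \eqref{e.wkb} then agree, and $\chi_i+\chi_{i+1}=1$. The two commutators cancel. Thus $\sum d_iZ_i$ is a quasimode attached to $\sum_i\sum_ld_ic_{i,l}e^+_{i,l}$. The marginal coefficients at the two endpoints have modulus one. All the other modes are supercritical, with coefficients $O(a^\delta)$.

The proof applies equally to $\overline P$, so the complex conjugate of this family is also a quasimode for $P$. At the left and right endpoints, $\eps$ equals $\operatorname{sgn}\lambda$ and $-\operatorname{sgn}\lambda$. So one of the two families contains $e_j^{\rout}$ and $e_{j'}^{\rin}$, and we normalize its coefficient on $e_j^{\rout}$ to $1$.

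For modes $e^+$, the outgoing end is the left one if $\lambda>0$ and the right one if $\lambda<0$. The phase of the incoming coefficient is thus $L_j\lambda^{-1/3}$. For modes $e^-$, both the ends and the sign of the phase are reversed, which gives the same result.
\end{proof}

\subsubsection{The global quasimode}
Define a unitary matrix $\Theta(\lambda)$ by $(\Theta c)_{j'}=u_je^{iL_j\lambda^{-1/3}}c_j$. By Proposition \ref{p.limit}, there is a unique $v_*(\lambda)\in\cV$ such that
\[
Pv_*=g_f,\qquad c^{\rin}(v_*)=\Theta(\lambda)\,c^{\rout}(v_*),
\]
and $c^{\rout}(v_*)=(\mathrm{Id}-\mathbb S\Theta)^{-1}c_0$. If $\cO$ is convex, $v_*=v_0$.

\begin{proposition}\label{p.qm}
There is a quasimode $v(\lambda)$ attached to a family $\tilde v(\lambda)$ such that $P\tilde v=g_f$ and $\|\tilde v-v_*\|_{-N}=O(a^\delta)$ for some $N$.
\end{proposition}
\begin{proof}
We look for $\tilde v=v_1+\sum c_j\tilde e_j$, where $v_1\in\cV$ has no marginal part. Then $\tilde v-\sum c_je_j^{\rm sup}$ must be the element of $\cV$ with $c^{\rin}=\Theta c$ whose image by $P$ is $g_f-\sum c_jPe_j^{\rm sup}$. Its outgoing coefficients must equal $c$. By Proposition \ref{p.limit}, this condition reads
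\[
c=c_0+\mathbb S\Theta c+O(a^\delta)c .
\]
As $\|\mathbb S\|<1$, it has a unique solution for small $a$, and $c=c^{\rout}(v_*)+O(a^\delta)$. The function $v_1$ stays in a bounded subset of a fixed finite-dimensional space. We take $v=v_1^a+\sum c_jY_j$.
\end{proof}

\begin{remark}
The construction has the following interpretation. A plasmon of wave number $\xi$ at the point $s$ has detuning $\lambda=\kappa(s)/|\xi|^3$. It is launched at an inflection point, travels along an arc where $\lambda\kappa\geq0$, and reaches the next inflection point after a time of order $|\lambda|^{-4/3}$. There it is partly radiated and partly relaunched, according to $\mathbb S$. The travel time is infinite at $\lambda=0$, so the inflection points then act as absorbers.
\end{remark}

\section{Spectral density and application to the evolution problem}\label{s.evol}
\subsection{The spectral density near the plasmonic frequency}
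Let $E_*=\sE(f,v_*)$ and $F_*(\lambda)=(E_*,f)$. As $\Theta$ is unitary, \eqref{e.flux} gives
\begin{equation}\label{e.opt}
\Imag F_*=\|E_*^\infty\|^2 .
\end{equation}
The difference $F_*-F_0$ is a linear function of $\Theta(\mathrm{Id}-\mathbb S\Theta)^{-1}c_0$. As a function of the variables $e^{iL_j\lambda^{-1/3}}$, it is holomorphic in a polydisk of radius greater than $1$, and it vanishes at the origin. Its Taylor coefficients thus decay exponentially.

Moreover $\lambda(k+y)^{-1/3}=-(k^3/4)^{1/3}y^{-1/3}+O(|y|^{2/3})$. Hence
\begin{equation}\label{e.series}
F_*(\lambda(k+y))=F_\sharp(y)+O(|y|^{2/3}),\qquad F_\sharp(y)=F_0+\sum_{\alpha\ne0}F_\alpha^\pm\,e^{-i\mathsf L_\alpha^\pm y^{-1/3}} .
\end{equation}
Here $\pm$ is the sign of $y$, $\alpha$ is a multi-index, $\sum|F^\pm_\alpha|<\infty$ and $\inf\mathsf L^\pm_\alpha>0$. The sum is empty if $\cO$ is convex.

\begin{proposition}\label{p.density}
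For small $y_0>0$,
\[
\int_{-y_0}^{y_0}\big|\pi\rho(y)-\Imag F_\sharp(y)\big|\,\frac{dy}{|y|}<\infty .
\]
\end{proposition}
\begin{proof}
For $z=k+y+i\eta$, let $U(z)=U(z;f,v(\lambda))$, where $\lambda=\lambda(k+y)$ is real and $v$ is given by Proposition \ref{p.qm}. By \eqref{e.res} and Definition \ref{d.qm},
\begin{equation}\label{e.RG}
R(z)G=U(z)-R(z)\big(r(y)+r_1(z)\big),
\end{equation}
where $r(y)$ is negligible in $\cH$ and $\|r_1(z)\|\lesssim\eta|y|^{-C}$.

We work on an interval $[b,2b]$ with $b>0$ small; negative $y$ are treated alike. For a fixed vector $r$, the spectral theorem gives $\eta\int_\R\|R(z)r\|^2dy=\pi\|r\|^2$. Write each term of $r(y)$ as
\begin{equation}\label{e.bv}
c(y)\Big(r_0(b)+\int_b^yr_0'(y')\,dy'\Big),\qquad\|r_0(b)\|+\int_b^{2b}\|r_0'\|\lesssim b^{1/2+\delta}.
\end{equation}
Minkowski's inequality then yields, uniformly in $\eta$,
\[
\eta\int_b^{2b}\|R(z)r(y)\|^2dy\lesssim b^{1+2\delta}.
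\]

Let $\eta\searrow0$. Then $\eta^{1/2}R(z)r_1(z)\to0$, and $\eta\|R(z)G\|^2=\Imag F(z)\to\pi\rho(y)$ almost everywhere. By Lemma \ref{l.lift} and Proposition \ref{p.qm}, $\eta^{1/2}\|U(z)\|$ tends to $\|E_*^\infty\|+O(b^\delta)$. Fatou's lemma gives
\[
\int_b^{2b}\Big|\sqrt{\pi\rho}-\|E_*^\infty\|\Big|^2dy\lesssim b^{1+2\delta}.
\]
As $\|E_*^\infty\|$ is bounded, \eqref{e.opt}, \eqref{e.series} and the Cauchy--Schwarz inequality give $\int_b^{2b}|\pi\rho-\Imag F_\sharp|\,dy\lesssim b^{1+\delta}$. We conclude by summing over dyadic $b$.
\end{proof}

\subsection{The limiting amplitude principle}\label{s.lamp}
\emph{Convergence.} In \eqref{e.I}, write $\rho=\pi^{-1}\mathbf 1_{|y|<y_0}\Imag F_\sharp+\rho_1$. By Proposition \ref{p.density}, $\rho_1/y$ is integrable, so its contribution converges by the Riemann--Lebesgue lemma. The constant $\Imag F_0$ contributes a multiple of $\int_{-y_0}^{y_0}y^{-1}\sin(yt)\,dy$, which converges.

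For the other terms we use van der Corput's lemma \cite[Ch.~VIII, \S1.2]{Ste}. It states that $|\int e^{i\Psi}u|\le CM^{-1/2}(\sup|u|+\int|u'|)$ on any interval where $|\Psi''|\ge M$. It gives
\begin{equation}\label{e.vdc}
\Big|\int_b^{2b}e^{\pm i\mathsf Ly^{-1/3}-ity}\,\frac{dy}y\Big|\lesssim\mathsf L^{-1/2}b^{1/6}\qquad\text{for all }t\in\R .
\end{equation}
Each of these integrals tends to $0$ as $t\to\pm\infty$, and the bound is summable over dyadic $b$ and, with the weights $|F_\alpha^\pm|$, over $\alpha$. By dominated convergence, $I(t)$ has a limit, which we denote by $-iF_1$.

\emph{Identification of the limit.} Take $\zeta\in C_c^\infty(1,2)$ with $\int\zeta=1$. Let $z=k+y+i\eta$ with $\eta=b^{N_1}$ and $N_1$ large. We average $F(z)$ against $b^{-1}\zeta(y/b)\,dy$ and let $b\to0$.

Since $F(z)=i\int_0^\infty e^{i(y+i\eta)t}I'(t)\,dt$, the average equals
\[
-i\int_0^\infty I(t)\,\partial_t\big(\hat\zeta(-bt)e^{-\eta t}\big)\,dt,
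\]
which tends to $F_1$.

We compute the same limit from \eqref{e.RG}. By Lemma \ref{l.lift}(c), $(U(z),G)=F_\sharp(y)+O(b^\delta)$, and the average of $F_\sharp$ tends to $F_0$ by van der Corput's lemma. The average of $\|R(\bar z)G\|$ is $O((b\eta)^{-1/2})$, so $r_1$ contributes $O(\eta^{1/2}b^{-C-1/2})=o(1)$.

There remains $r(y)$. For real $y'$, we have
\[
\int_b^{2b}\frac{dy}{|y'-y-i\eta|}\lesssim\frac{b\,|\log b|}{|y'-ib|}.
\]
So for a fixed vector $r$, the spectral theorem and the Cauchy--Schwarz inequality give
\[
\frac1b\int_b^{2b}|(R(z)r,G)|\,dy\lesssim|\log b|\,\|r\|\,\|R(k+ib)G\|\lesssim|\log b|\,b^{-1/2}\|r\| .
\]
In the last step we used that $b\|R(k+ib)G\|^2=\Imag F(k+ib)$ is bounded, because $I$ is. By \eqref{e.bv}, $r(y)$ contributes $O(b^\delta|\log b|)$.

Hence $F_1=F_0$. By polarization, and since $B_0$ can be enlarged at will, $e^{ikt}E(t)\to-iE_0$ in $\cD'(\R^2)$.

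\emph{Local convergence.} We have $(\A-k)W=-iG+iW'$, where $W'=e^{-it(\A-k)}G$ is bounded in $\cH$. It tends weakly to zero by Proposition \ref{p.ac}. Eliminating the other components, we see that $(\Delta+k^2)e^{ikt}E(t)$ is bounded in $H^{-1}_{\rm loc}(\R^2\setminus\Gamma)$. By elliptic regularity, $e^{ikt}E(t)$ is bounded in $H^1_{\rm loc}(\R^2\setminus\Gamma)$, so it converges in $L^2_{\rm loc}(\R^2\setminus\Gamma)$. The same equation shows that
\begin{equation}\label{e.weak}
W(t)\rightharpoonup-i\big(E_0,\,-ik^{-1}\bcurl E_0,\,0,\,0\big)\quad\text{weakly in }L^2_{\rm loc}(\R^2\setminus\overline\cO).
\end{equation}

\begin{remark}
By Abel's theorem, the first component of $R(k+i\eta)G$ also tends to $E_0$ in $\cD'(\R^2)$ as $\eta\searrow0$. Limiting absorption and limiting amplitude thus select the same field.
\end{remark}

\subsection{Growth of the stored energy}\label{s.growth}
Fix a real $\chi\in C_c^\infty(B)$ equal to $1$ near $\overline{B_0}$.

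\emph{Upper bound.} We have
\begin{equation}\label{e.energy}
\cE(t)\le\|W(t)\|^2=2\Real\int_0^tI(t')\,dt'.
\end{equation}
As $I$ is bounded, this settles the case $\gamma=1$.

Suppose that $\cO$ is convex. Fix $t\ge1$ and put $a=1/t$. The function $v_0$ contains only modes with $l\le m/2-1$, and it is smooth if $\kappa$ does not vanish. So \eqref{e.trunc} gives
\[
\|Pv_0^a-g_f\|_{-3/2}+a\|v_0^a\|_{3/2}\lesssim a^{1-\gamma/2}.
\]
Split $U(k;f,v_0^a)=U^{\rm near}+U^{\rm far}$, where $U^{\rm far}$ is deduced by \eqref{e.vect} from the electric field $(1-\chi)\sE(f,v_0^a)$. Then $U^{\rm near}$ is supported in $B$, and
\[
G=(\A-k)U^{\rm near}+G^{\rm far}-r,\qquad\|U^{\rm near}\|+t\|r\|\lesssim t^{\gamma/2}.
\]
Here $G^{\rm far}=(\A-k)U^{\rm far}=(f^{\rm far},0,0,0)$, and $f^{\rm far}$ is bounded in $C_c^\infty(B\setminus\overline{B_0})$ uniformly in $a$. The first and last terms contribute at most $2\|U^{\rm near}\|+t\|r\|$ to $\|W(t)\|$.

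Let $W^0$ be the response to $G^{\rm far}$ when the whole plane is vacuum. By Poisson's formula, on compact sets, the free wave with initial value $G^{\rm far}$ is $O(t^{-2})$ and its time derivative is $O(t^{-3})$. An integration by parts shows that $W^0(t)$ converges locally at the rate $O(t^{-2})$. Its limit is $-i$ times the outgoing solution, that is, $-iU^{\rm far}$. This limit vanishes in $B_0$.

Take $\chi_1\in C_c^\infty(B_0)$ equal to $1$ near $\overline\cO$. Then $(1-\chi_1)W^0$ solves the true equation with source $G^{\rm far}$, up to an error $O((1+t)^{-2})$ in $\cH$. By Duhamel's formula, the true response to $G^{\rm far}$ is bounded on $B$. Hence $\cE(t)\lesssim t^\gamma$.

\emph{Lower bound.} Let $\gamma>0$. We choose a nonzero solution of $Pv'=0$. If $\cO$ is not convex, take $v'\in\cV$ with $c^{\rin}(v')\neq0$. If $\cO$ is convex, take a zero $s_j$ of order $m_*=2p$, and let $v'$ be $e^+_{j,p}$ minus the solution in $\cV$ of $Pv=Pe^+_{j,p}$. In both cases \eqref{e.trunc} gives
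\begin{equation}\label{e.vprime}
\|P(v')^a\|_{-3/2}+a\|(v')^a\|_{3/2}\lesssim a^{\gamma/2}.
\end{equation}
Let $E'=\sE(0,v')$. By Proposition \ref{p.limit}(i) and analyticity, $E'$ does not vanish identically in $B_0\setminus\overline\cO$. So $\ell(f)=\int fE'$ is a nonzero continuous linear form on $\cD$. Assume that $\ell(f)\ne0$.

The antilinear map $\mathcal C(E,\bH,J,\bK)=(\bar E,-\bar{\bH},-\bar J,\bar{\bK})$ commutes with $\A$. Put $U_a=\mathcal C\,U(k;0,(v')^a)$. Then
\begin{equation}\label{e.dual}
\frac d{dt}(W,\chi U_a)=(G,\chi U_a)-i\big(W,\chi(\A-k)U_a\big)-i\big(W,[\A,\chi]U_a\big).
\end{equation}
As $a\to0$, the first term on the right tends to $\ell(f)$. By \eqref{e.weak}, as $a\to0$ and $t\to\infty$, the last term tends to a multiple of
\[
\int\nabla\chi\cdot(E'\nabla E_0-E_0\nabla E').
\]
This integral is zero, because $E_0$ and $E'$ are both outgoing.

Integrate \eqref{e.dual} over $[0,t]$ with $a=\epsilon/t$, where $\epsilon>0$ is fixed. By \eqref{e.res}, \eqref{e.vprime} and the upper bound,
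\[
\big(|\ell(f)|+o(1)\big)\,t\le C(\epsilon/t)^{\gamma/2-1}\cE(t)^{1/2}+C\epsilon^{\gamma/2}\,t ,
\]
with $C$ independent of $\epsilon$. Choosing $\epsilon$ small, we get $\cE(t)\ge ct^\gamma$ for large $t$. This completes the proof of Theorem \ref{t.main}(A).

\subsection{Zeros of infinite order}
We now prove (B). Let $\kappa$ vanish to infinite order at $s_0$. Take a nonzero $\psi\in C_c^\infty(1,2)$ and a cutoff $\chi_0$ equal to $1$ near $s_0$, and put
\[
v_N(s)=\chi_0(s)\,(\cF^{-1}\psi)\big(N(s-s_0)\big),\qquad N\ge1 .
\]
Formula \eqref{e.P1} holds for every $m$, and so does \eqref{e.N} in the coordinate $s-s_0$. Hence $\|Pv_N\|_{-3/2}=O(N^{-\infty})$. Also $\|v_N\|_{-q}=O(N^{-q})$ for all $q>0$, so $U(k;0,v_N)$ is $O(N^{-\infty})$ on the support of $\nabla\chi$. By Lemma \ref{l.lift}, the field $Z_N=\chi U(k;0,v_N)$ satisfies
\[
\|Z_N\|\lesssim N,\qquad\|(\A-k)Z_N\|=O(N^{-\infty}).
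\]
Since $\|W(t)\|\le t\|G\|$, it follows that for every source
\begin{equation}\label{e.flat}
(W(t),Z_N)=t\,(G,Z_N)+t^2\|G\|\,O(N^{-\infty}).
\end{equation}

Extend $\varphi_N=\Lambda^2v_N$ constantly along the normals to $\Gamma$, and multiply by a fixed cutoff supported in $B_0$ and equal to $1$ near $\Gamma$. Call the result $\tilde\varphi_N$, and set $f_N=-(\Delta+k^2)\tilde\varphi_N$. Every seminorm of $f_N$ in $\cD$ grows at most polynomially in $N$. As $-(\Delta+k^2)\cS\varphi_N=\varphi_N\delta_\Gamma$, the source $f_N$ gives
\[
(G,Z_N)=\|\varphi_N\|_0^2\ge1\quad\text{for large }N.
\]

Fix $\gamma\in(0,2)$, and suppose that $\cE(t)=O(t^\gamma)$ for all $f$ in a non-meager subset of $\cD$. By the Banach--Steinhaus theorem, there is $l$ such that $\cE(t)^{1/2}\le Ct^{\gamma/2}\|f\|_{C^l}$ for all $f\in\cD$ and $t\ge1$. For $f=f_N$, \eqref{e.flat} then gives
\[
t\le Ct^{\gamma/2}N^{C'}+t^2\,O(N^{-\infty}).
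\]
Take $t=N^M$ with $M(1-\gamma/2)>C'$ and let $N\to\infty$. This is a contradiction.

Letting $\gamma$ run through a sequence that increases to $2$, we obtain the first claim of (B). For the same sources, \eqref{e.energy} shows that $I(t)=e^{ikt}\int E(t)\bar f$ is not $O(t^\beta)$ for any $\beta<1$. This completes the proof of Theorem \ref{t.main}. \hfill$\square$

\end{document}
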